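# Exact teleportation of thermofield qubits between two temperatures and its entanglement cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thermofield dynamics (TFD) describes a qubit at finite temperature by a pure state of a physical mode and an auxiliary tilde mode. Known teleportation protocols for such qubits act on both modes. We solve the problem when only the physical mode of the input is available. Transfer with fidelity one from a temperature $T_A>0$ to a temperature $T_B$ is possible if and only if $T_B>T_A$ and the Schmidt spectrum of the shared pure state is majorized by that of a specific thermofield vacuum. For resources of finite Schmidt rank we find the optimal error up to polynomial factors. We obtain the exact entanglement cost for long sequences of thermofield states of bounded excitation, and bounds for qubits that coincide at high temperature. Gate operations and other encodings are also treated.

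**Keywords:** thermofields, teleportation, entanglement cost, majorization.

## 1. Introduction

In TFD a thermal average becomes an expectation value in a pure state of a doubled Hilbert space [1,2]. For a bosonic mode this state is a two-mode squeezed vacuum, and tracing out the tilde mode turns the thermal Bogoliubov transformation into a quantum-limited amplifier [3]. A superposition of the thermofield vacuum and its first excitation is a thermofield qubit.

Quantum teleportation transfers a state by local operations and classical communication (LOCC), consuming entanglement [4,5]. Prudêncio, Rocha Filho and Santana [6] derived an expectation relation for thermofield qubits under gates and proposed their teleportation, with fidelity one, between parties at different temperatures. Their Bell measurement and corrections act on the doubled space, as do the circuits of Ref. [7]. The tilde mode, however, stands for degrees of freedom that the sender does not control. Studies of accelerated observers respect this restriction, but they place the thermal noise in the resource or the channel and keep the input pure [8,9].

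Two lines of work are closest to ours. Koashi and Imoto found the teleportation cost of finite-dimensional ensembles of mixed states when the output must equal the input [10], which corresponds to equal temperatures. Other authors have priced the simulation of a Gaussian channel specified on all inputs. A squeezed vacuum simulates the amplifier exactly [11,12]. Wilde found the asymptotic cost of this channel [13], and Gao and Adesso recently treated general Gaussian channels and Rényi measures [14]. A thermofield qubit specifies the channel only on a two-dimensional family of mixed states, so these results give no lower bound for it.

In this work we show that this small family already determines the channel on the whole Fock space, and we make this statement quantitative. Let $\bar n_A,\bar n_B$ be the thermal occupations of sender and receiver. The amount of entanglement is governed by

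$$
x=\frac{1+\bar n_A}{1+\bar n_B},\qquad x_N=\frac{\bar n_A+N/(N+1)}{1+\bar n_B}. \tag{1}
$$

The ratio $x$ fixes the resources for exact teleportation, $x_0$ fixes the optimal error exponent, and $x_N$ fixes the cost for states of mean excitation at most $N$. All the bounds hold for arbitrary LOCC, Gaussian or not.

Section 2 extends the thermofield expectation relation to arbitrary channels, and Section 3 derives the rigidity of the transfer. Sections 4, 5 and 6 treat exact teleportation, finite Schmidt rank and long sequences. Section 7 deals with gates and other encodings, and Section 8 contains the conclusions.

## 2. Generalized expectations for a thermofield qubit under a channel

We set $\hbar=k_B=1$ and take $\log$ in base 2. For $0\le z<1$ define

$$
|z\rangle\!\rangle=\sqrt{1-z}\sum_{k\ge0}z^{k/2}|k,\tilde k\rangle,\qquad
\tilde a|z\rangle\!\rangle=\sqrt z\,a^\dagger|z\rangle\!\rangle . \tag{2}
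$$

Its marginal is $\rho_z=(1-z)z^{\hat n}$, with entropy

$$
s(z)=-\log(1-z)-\frac{z}{1-z}\log z .
$$

The Bogoliubov unitary $U_z$ satisfies $U_z|0,\tilde0\rangle=|z\rangle\!\rangle$ and $U_z\tilde aU_z^\dagger=(\tilde a-\sqrt z\,a^\dagger)/\sqrt{1-z}$.

For a mode of frequency $\omega$, put $q=e^{-\beta\omega}$, $\bar n=q/(1-q)$ and $G=1+\bar n$. A state $\psi=\sum_k\psi_k|k\rangle$, with Bargmann function $\psi(w)=\sum_k\psi_kw^k/\sqrt{k!}$, defines the thermofield state

$$
|\psi(\beta)\rangle=U_q|\psi,\tilde0\rangle=\psi(a^\dagger/\sqrt G)\,|q\rangle\!\rangle . \tag{3}
$$

Its physical part is $\mathcal A_G(\psi)$, where $\mathcal A_G$ is the quantum-limited amplifier. This channel has Kraus operators proportional to $a^{\dagger j}G^{-\hat n/2}$, and $\mathcal A_G\mathcal A_{G'}=\mathcal A_{GG'}$. For a qubit, Eq. (2) gives

$$
|\psi(\beta)\rangle=J_\psi|q\rangle\!\rangle,\qquad J_\psi=\psi_0+\psi_1\tilde a/\sqrt{\bar n}. \tag{4}
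$$

Alice receives $\mathcal A_{G_A}(\psi)$, with $\psi$ unknown and $T_A>0$. Bob must obtain $\mathcal A_{G_B}(\psi)$ in his mode $b$. They apply LOCC to the input and to a shared resource, which implements a channel $\Lambda$. For a set $\mathcal S$ of inputs the error is

$$
\epsilon(\Lambda)=\sup_{\psi\in\mathcal S}\big[1-F\big(\Lambda\mathcal A_{G_A}(\psi),\,\mathcal A_{G_B}(\psi)\big)\big], \tag{5}
$$

where $F$ is the squared Uhlmann fidelity. Unless stated otherwise, $\mathcal S$ consists of all qubits $\psi_0|0\rangle+\psi_1|1\rangle$. We also use $\mathcal S_N=\{\psi:\langle\hat n\rangle\le N\}$, with $N>0$.

A state has Schmidt number at most $d$ if it lies in the closed convex hull of pure states of Schmidt rank at most $d$. Our lower bounds use only one property of LOCC, namely that it cannot increase the Schmidt number [15,16]. The tilde mode of the input is counted on Alice's side.

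Let $L_i$ be Kraus operators of $\Lambda$, and put

$$
\Psi_i=L_i|q_A\rangle\!\rangle,\qquad \sigma=\sum_i|\Psi_i\rangle\langle\Psi_i| .
$$

Thus $\sigma$ is a state of Bob's mode and Alice's tilde mode. Since $J_\psi$ commutes with $L_i$, every bounded observable $O$ of Bob satisfies

$$
\mathrm{Tr}\big[O\,\Lambda\mathcal A_{G_A}(\psi)\big]=\mathrm{Tr}\big[\sigma\,(O\otimes J_\psi^\dagger J_\psi)\big]. \tag{6}
$$

This extends the expectation relation of Ref. [6] from unitary gates to all channels.

Now take a coherent state $|\alpha\rangle$ and the qubit $\phi_\alpha\propto|1\rangle-(\bar\alpha/\sqrt{G_B})|0\rangle$. Bob's target is proportional to $(b^\dagger-\bar\alpha)\rho_{q_B}(b-\alpha)$, which is orthogonal to $|\alpha\rangle$. The actual output therefore has weight at most $\epsilon$ on $|\alpha\rangle$. Using $O=|\alpha\rangle\langle\alpha|$ and $\langle\alpha|b^\dagger=\bar\alpha\langle\alpha|$ in Eq. (6), we obtain

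$$
\sum_i\big\|\langle\alpha|C\Psi_i\big\|^2\le\epsilon\Big(1+\frac{|\alpha|^2}{G_B}\Big),\qquad
C=\frac{\tilde a}{\sqrt{\bar n_A}}-\frac{b^\dagger}{\sqrt{G_B}}, \tag{7}
$$

whenever $\phi_\alpha\in\mathcal S$. The norm is that of the tilde space. This inequality shows that a good protocol must correlate Bob's mode with the tilde mode, although nobody acts on the latter.

## 3. Rigidity of the thermal-to-thermal transfer

Suppose that $\epsilon=0$. Both the qubit set and $\mathcal S_N$ contain $\phi_\alpha$ for all large $|\alpha|$. By Eq. (2),

$$
C\Psi_i=G_A^{-1/2}\big(L_ia^\dagger-\sqrt x\,b^\dagger L_i\big)|q_A\rangle\!\rangle .
$$

Every Schmidt coefficient of $|q_A\rangle\!\rangle$ is nonzero. Hence Eq. (7) gives

$$
\langle\alpha|L_ia^\dagger|k\rangle=\sqrt x\,\bar\alpha\,\langle\alpha|L_i|k\rangle
$$

for every $k$ and all large $|\alpha|$. After multiplication by $e^{|\alpha|^2/2}$ both sides are entire in $\bar\alpha$, so they agree everywhere. It follows that

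$$
L_ia^\dagger=\sqrt x\,b^\dagger L_i,\qquad L_i|k\rangle=\frac{x^{k/2}}{\sqrt{k!}}\,b^{\dagger k}L_i|0\rangle . \tag{8}
$$

The channel is thus determined by $\tau=\Lambda(|0\rangle\langle0|)$. Trace preservation reads

$$
\int\frac{d^2\alpha}{\pi}\,\alpha^l\bar\alpha^k\langle\alpha|\tau|\alpha\rangle=\delta_{kl}\,k!\,x^{-k}.
$$

The case $k=l=1$ gives $1/x=\mathrm{Tr}(\tau bb^\dagger)\ge1$, so $T_B\ge T_A$. These are the moments of a Gaussian distribution, which is determined by its moments. Therefore $\tau=\rho_{1-x}$, and only one channel obeys Eq. (8).

The amplifier $\mathcal A_{1/x}$ obeys Eq. (8), and it performs the transfer because $\mathcal A_{1/x}\mathcal A_{G_A}=\mathcal A_{G_B}$. For $m$ inputs, we put $\phi_\alpha$ in one slot and the thermofield vacuum in the others. This gives Eq. (8) for each mode, and the same moment argument gives $\Lambda=\mathcal A_{1/x}^{\otimes m}$.

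The conclusion is stable. Let $\epsilon(\Lambda_j)\to0$. The corresponding states $\sigma_j$ have a fixed tilde marginal, and their other marginal tends to $\rho_{q_B}$. They therefore form a relatively compact set in trace norm [17].

Along a convergent subsequence, each $\Lambda_j(|k\rangle\langle l|)$ converges, because it is a fixed multiple of $\langle\tilde k|\sigma_j|\tilde l\rangle$. By density, $\Lambda_j\otimes\mathrm{id}$ converges on every state, and the limiting channel has zero error. We have proved the following.

**Result 1.** *If $T_B<T_A$, the error is bounded away from zero, whatever the resource. If $T_B\ge T_A$, the only channel with zero error is $\mathcal A_{1/x}$. In this case, $\epsilon(\Lambda_j)\to0$ implies that $\Lambda_j\otimes\mathrm{id}$ tends to $\mathcal A_{1/x}\otimes\mathrm{id}$ in trace norm on every state. These statements hold for qubits and for every $\mathcal S_N$.*

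From here until Section 7 we assume $T_B\ge T_A$.

## 4. Exact teleportation of thermofield qubits

Consider $m$ pairs of modes $(b,\tilde a)$, and define on each pair

$$
c_z=\frac{\tilde a-\sqrt z\,b^\dagger}{\sqrt{1-z}} .
$$

Let $P_z$ project on the joint kernel of these $m$ annihilation operators. Let $S_d(z)$ be the sum of the $d$ largest eigenvalues of $\rho_z^{\otimes m}$.

We use a theorem of Giovannetti, Holevo and Mari [18, Theorem 1]. For every multimode gauge-covariant Gaussian channel $\Phi$, and every concave $f$ on $[0,1]$ with $f(0)=0$, the quantity $\mathrm{Tr}f(\Phi(\rho))$ is minimized by the vacuum. Taking $f(\lambda)=\min(\lambda,t)$ shows that the output of the vacuum majorizes every other output.

A unit vector in the range of $P_z$ has the form $U_z^{\otimes m}|\chi,\tilde0\rangle$, with marginal $\mathcal A_{1/(1-z)}^{\otimes m}(\chi)$. Its $d$ largest Schmidt weights thus sum to at most $S_d(z)$. This sum bounds its squared overlap with any unit vector of Schmidt rank at most $d$. Hence

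$$
\mathrm{Tr}(P_z\eta)\le S_d(z)\quad\text{for every state $\eta$ of Schmidt number at most $d$.} \tag{9}
$$

Suppose that a pure resource with Schmidt weights $p_1\ge p_2\ge\dots$ teleports $m$ thermofield qubits exactly. We apply the protocol to half of $|y\rangle\!\rangle^{\otimes m}$, for any $y<1$. By Eqs. (2) and (8), the output is supported in the range of $P_{xy}$.

Now we run the same protocol with the resource truncated to its first $d$ Schmidt terms and normalized. The new output $\eta$ has Schmidt number at most $d$. The fidelity between the two resources is $p_1+\dots+p_d$, and a channel cannot decrease it. Consequently

$$
p_1+\dots+p_d\le\mathrm{Tr}(P_{xy}\eta)\le S_d(xy).
$$

Let $y\to1$. If $x=1$, the right side tends to zero, which is impossible. If $x<1$, we obtain

$$
p_1+\dots+p_d\le S_d(x)\qquad\text{for all }d. \tag{10}
$$

Conversely, assume Eq. (10), and let $r_k$ be the ordered eigenvalues of $\rho_x^{\otimes m}$. All $p_j$ are then positive. We first convert the resource into $|x\rangle\!\rangle^{\otimes m}$, following Nielsen [19] in infinite dimension.

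For nonincreasing sequences with the same finite sum, majorization implies that $p_j=\sum_kO_{jk}^2r_k$ for some orthogonal matrix $O$ [20, Theorem 3.9]. Put $v_j=\sum_kO_{jk}\sqrt{r_k}|k\rangle$, so that $\|v_j\|^2=p_j$. The map

$$
|j\rangle\mapsto e^{ij\varphi}v_j/\sqrt{p_j}
$$

is an isometry into the vector-valued $L^2$ functions of an angle $\varphi$. Alice applies it and measures $\varphi$. Bob removes the phases $e^{ij\varphi}$ and applies $O^T$, which leaves $\sum_k\sqrt{r_k}|k,k\rangle$.

They then run Braunstein–Kimble teleportation with gain $1/\sqrt x$ on each mode. Its Kraus operators are [11,12]

$$
K_\alpha=\sqrt{\frac{1-x}{\pi}}\;D(\alpha/\sqrt x)\,x^{\hat n/2}D(-\alpha), \tag{11}
$$

where $D$ is the displacement operator. They satisfy $\int d^2\alpha\,K_\alpha^\dagger K_\alpha=1$ and $K_\alpha a^\dagger=\sqrt x\,b^\dagger K_\alpha$. By Section 3 they implement $\mathcal A_{1/x}$.

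**Result 2.** *A pure resource teleports $m$ thermofield qubits from $T_A>0$ to $T_B$, with fidelity one and without access to their tilde modes, if and only if $T_B>T_A$ and Eq. (10) holds. For one qubit, the condition on the resource is $\sum_{j>d}p_j\ge x^d$ for all $d$.*

The weakest sufficient resource is thus itself a thermofield vacuum, at the inverse temperature $\beta_*$ given by

$$
e^{-\beta_*\omega}=\frac{1-e^{-\beta_B\omega}}{1-e^{-\beta_A\omega}} .
$$

It has finite energy and $s(x)$ ebits of entanglement per qubit.

## 5. Teleportation with a resource of finite Schmidt rank

Let $\epsilon_d$ be the infimum of the error for one qubit, over all protocols whose resource has Schmidt number at most $d$. In this section $z=xq_A=x_0$.

We first bound the error $\epsilon$ of any such protocol from below. It is positive, since otherwise Eq. (8) would put $\sigma$ in the range of $P_z$, contradicting Eq. (9). Choose

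$$
M=1+\big\lceil\ln(1/\epsilon)/(\beta_B\omega)\big\rceil .
$$

The state $\rho_{q_B}$ has at least $M-1$ photons with probability $q_B^{M-1}\le\epsilon$. Bob's marginal of $\sigma$ has fidelity at least $1-\epsilon$ with it. For this marginal the same event therefore has probability at most $(\sqrt\epsilon+\sqrt\epsilon)^2=4\epsilon$.

Let $\Pi$ project Bob's mode on fewer than $M$ photons. The operator $\int_{|\alpha|^2\le2M}|\alpha\rangle\langle\alpha|\,d^2\alpha/\pi$ is diagonal in the number basis. By Markov's inequality its $k$th entry is at least $1-(k+1)/2M$, which is at least $1/2$ for $k<M$. Integrating Eq. (7) over this disc gives

$$
\sum_i\|\Pi C\Psi_i\|^2\le4\epsilon M(M+1).
$$

Moreover,

$$
C\Pi=\Pi C-\sqrt{M/G_B}\;|M\rangle\langle M-1| ,
$$

and the two terms have orthogonal ranges. Hence

$$
\sum_i\|C\Pi\Psi_i\|^2\le4\epsilon M(M+2).
$$

On the other hand, $C=\sqrt{(1-z)/\bar n_A}\;c_z$ and $c_z^\dagger c_z\ge1-P_z$. The operator $\Pi\sigma\Pi$ has trace at least $1-4\epsilon$ and, once normalized, Schmidt number at most $d$. Equation (9), with $S_d(z)=1-z^d$, now yields

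$$
\frac{1-z}{\bar n_A}\,(1-4\epsilon)\,z^d\le4\epsilon M(M+2). \tag{12}
$$

If $\epsilon\le1/8$, this inequality first gives $z^d=O(\sqrt\epsilon)$, so that $M=O(d)$. Substituting back gives $\epsilon\ge\kappa z^d/d^2$, with $\kappa>0$ depending only on $\beta_A\omega$ and $\beta_B\omega$. After reducing $\kappa$, the bound also covers $\epsilon>1/8$.

For the upper bound, Alice performs the instrument (11) in her own laboratory. If $x=1$, she does nothing at this step. The vector $K_\alpha|0\rangle$ is proportional to a coherent state of amplitude $(1-x)\alpha/\sqrt x$. Equations (3) and (8) therefore give, for every $y<1$,

$$
K_\alpha|y\rangle\!\rangle\propto D(\gamma)\otimes D(\tilde\gamma)\,|xy\rangle\!\rangle,\qquad
\gamma=\frac{(1-x)\,\alpha}{\sqrt x\,(1-xy)},\quad \tilde\gamma=\sqrt{xy}\,\bar\gamma . \tag{13}
$$

Taking $y=q_A$, she applies $D(-\gamma)$ and tests whether fewer than $d$ photons remain. If so, she teleports this $d$-level system with a maximally entangled state [4], and Bob applies $D(\gamma)$.

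Let $Q$ project on at least $d$ photons, and let $\mathbb E$ average over the outcome $\alpha$ for the input $|q_A\rangle\!\rangle$. By Eq. (4) and the Cauchy–Schwarz inequality, the failure probability $w$ satisfies

$$
w\le\big\|Q|z\rangle\!\rangle\big\|^2+\frac{\mathbb E\,\big\|(\tilde a+\tilde\gamma)Q|z\rangle\!\rangle\big\|^2}{\bar n_A}
=z^d\left[1+\frac{d+\frac{z}{1-z}+\mathbb E|\tilde\gamma|^2}{\bar n_A}\right].
$$

The instrument does not change the tilde marginal, so $z/(1-z)+\mathbb E|\tilde\gamma|^2=\bar n_A$. Hence $w\le(2+d/\bar n_A)z^d$.

Without the test the output would be exact. In a purification of the protocol, the successful branch has overlap $1-w$ with the untested state. Thus $F\ge(1-w)^2\ge1-2w$.

**Result 3.** *For $T_B\ge T_A>0$ there is $\kappa>0$ such that, for all $d\ge1$,*

$$
\frac{\kappa}{d^2}\left(\frac{\bar n_A}{1+\bar n_B}\right)^{d}\le\epsilon_d\le\left(4+\frac{2d}{\bar n_A}\right)\left(\frac{\bar n_A}{1+\bar n_B}\right)^{d}. \tag{14}
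$$

In particular, the Bell pair used in Ref. [6] leaves a nonzero error at every $T_A>0$ once the tilde mode of the input is withheld. The number of maximally entangled qubit pairs needed for error $\epsilon$ grows as $\log\log(1/\epsilon)$.

## 6. Entanglement cost of long sequences

Alice now receives $m$ independent inputs from $\mathcal S$. A rate $R$ is achievable if, for every $\epsilon>0$, there are an integer $m$ and a protocol with the following properties:

- It uses a maximally entangled state of rank $d\le2^{mR}$.
- For every choice of inputs, each output has infidelity at most $\epsilon$.

The cost $E(\mathcal S)$ is the infimum of the achievable rates. Put

$$
y=1-\frac1{G_A(N+1)},\qquad z=xy=x_N .
$$

Then $\rho_y$ is the image under $\mathcal A_{G_A}$ of the thermal state with mean photon number $N$.

We begin with the lower bound. The thermal state of mean $N$, with weights $t_k$, is a uniform mixture of the states $\sum_k\sqrt{t_k}\,e^{ik\varphi}|k\rangle$, which lie in $\mathcal S_N$. For qubits we take $N=0$, and the thermal state is the vacuum.

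Feed the protocol with half of $|y\rangle\!\rangle^{\otimes m}$. Let $\Lambda_i$ be the channel induced on slot $i$ when the other slots receive $\rho_y$. Concavity of the fidelity gives $\epsilon(\Lambda_i)\le\epsilon$. By Result 1, as $\epsilon\to0$, each two-mode marginal of the output approaches

$$
\sigma_*=(\mathcal A_{1/x}\otimes\mathrm{id})\big(|y\rangle\!\rangle\langle\!\langle y|\big),
$$

uniformly in $i$ and $m$. This Gaussian state is annihilated by $c_z$.

Let Bob apply to each mode the channel $\mathcal T_M$ that keeps the block with fewer than $M$ photons and replaces the rest by the vacuum. We have

$$
(1-z)\,c_z^\dagger c_z=\tilde a^\dagger\tilde a+z\,bb^\dagger-\sqrt z\,(\tilde ab+\tilde a^\dagger b^\dagger).
$$

After the truncation, the mean of this operator is trace-norm continuous on states with tilde marginal $\rho_y$. Indeed, $b$ is then bounded and the distribution of $\tilde a^\dagger\tilde a$ is fixed. For the truncation of $\sigma_*$, the mean tends to zero as $M\to\infty$.

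Given $\delta>0$, we can therefore choose $M$ large and then $\epsilon$ small so that the output $\eta$ satisfies

$$
\mathrm{Tr}(\hat N_c\,\eta)\le m\delta,\qquad \hat N_c=\sum_{i=1}^m c_{z,i}^\dagger c_{z,i}.
$$

Its Schmidt number is still at most $d$.

To use Eq. (9), fix $0<\theta<1$ and add a vacuum mode $v$ on the tilde side of each pair. Then

$$
\sqrt{1-\theta}\,c_z+\sqrt\theta\,v=\frac{e-\sqrt{z_\theta}\,b^\dagger}{\sqrt{1-z_\theta}},\qquad
z_\theta=\frac{(1-\theta)z}{1-\theta z},
$$

where

$$
e=\frac{\sqrt{1-\theta}\,\tilde a+\sqrt{\theta(1-z)}\,v}{\sqrt{1-\theta z}}
$$

is a mode on the tilde side. If $c_z$ contains $k$ quanta, the combined mode $\sqrt{1-\theta}\,c_z+\sqrt\theta\,v$ is empty with probability $\theta^k$.

Jensen's inequality, Eq. (9) for the pairs $(b,e)$, and Hölder's inequality now give, for every $\mu>1$,

$$
\theta^{m\delta}\le\mathrm{Tr}\big(\theta^{\hat N_c}\eta\big)\le S_d(z_\theta)\le\big(d\,2^{-mH_\mu(z_\theta)}\big)^{1-1/\mu}.
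$$

Here $H_\mu(z)$ is the Rényi entropy of $\rho_z$. Therefore

$$
\frac{\log d}{m}\ge H_\mu(z_\theta)-\frac{\mu}{\mu-1}\,\delta\log\frac1\theta .
$$

Letting $\delta\to0$, then $\theta\to0$ and $\mu\to1$, we obtain $E(\mathcal S)\ge s(x_N)$.

For the upper bound we use Schumacher compression [21] after the instrument (11). Every physical input from $\mathcal S_N$ has mean photon number at most that of $\rho_y$. Alice first applies $\mathcal T_M$. This does not raise the mean, and its disturbance tends to zero uniformly as $M\to\infty$.

She then applies $D(-\gamma)K_\alpha$ to each mode, with $\gamma$ given by Eq. (13). Averaged over $\alpha$, this operation is Braunstein–Kimble teleportation with a real gain, which is a phase-insensitive Gaussian channel. Its output mean photon number is thus a nondecreasing affine function of the input mean. By Eq. (13) it equals $\nu=z/(1-z)$ for the input $\rho_y$, so it is at most $\nu$ for our inputs.

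The output photon numbers are independent and have uniformly bounded variances. By Chebyshev's inequality, their sum is at most $m(\nu+\delta)$ with probability tending to one. The corresponding subspace has dimension at most $2^{ms(z')}$, where $z'=(\nu+\delta)/(1+\nu+\delta)$.

Alice projects on this subspace and teleports it, and Bob restores the displacements. Without the truncation and the projection, the protocol implements $\mathcal A_{1/x}^{\otimes m}$. Taking $M$ large, then $m$ large, and finally $\delta\to0$ gives $E(\mathcal S_N)\le s(x_N)$. The qubits are contained in $\mathcal S_1$.

**Result 4.** *For $T_B\ge T_A>0$ and every $N>0$,*

$$
E(\mathcal S_N)=s\!\left(\frac{\bar n_A+N/(N+1)}{1+\bar n_B}\right). \tag{15}
$$

*For thermofield qubits,*

$$
s\!\left(\frac{\bar n_A}{1+\bar n_B}\right)\le E\le s\!\left(\frac{\bar n_A+1/2}{1+\bar n_B}\right). \tag{16}
$$

At equal temperatures, Eq. (15) is the entropy of $\rho_y$, as the finite-dimensional theory of Ref. [10] would suggest. For $N\to\infty$ it tends to Wilde's amplifier cost $s(x)$ [13].

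If both temperatures grow with a fixed ratio $T_A/T_B<1$, the two bounds in Eq. (16) meet:

$$
E\longrightarrow s(T_A/T_B).
$$

For example, the cost of a thermofield qubit tends to two ebits when $T_B=2T_A$ and both temperatures are high.

## 7. Gate operations and other encodings

The argument of Section 3 extends to other codes. Let Alice's qubit be encoded in two orthonormal states with bounded photon number, on any finite number of modes. Let Bob's qubit be encoded in any two orthonormal states, at any $T_B\ge0$.

Write $f_0,f_1$ and $g_0,g_1$ for their Bargmann functions, with the arguments divided by $\sqrt{G_A}$ and $\sqrt{G_B}$, respectively. The $f_j$ are polynomials, and the meromorphic function $g_1/g_0$ is not constant.

At a point $w$, consider the superposition whose target has the function $g_0(w)g_1-g_1(w)g_0$. It vanishes at $w$, so by Eq. (3) the target is orthogonal to the coherent state $|\bar w\rangle$. For an exact transfer, every Kraus operator $L$ therefore satisfies $g_0\,L(f_1h)=g_1\,L(f_0h)$ for all polynomials $h$. Iterating,

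$$
L\big(f_0^{k-j}f_1^{j}\big)=(g_1/g_0)^j\,L\big(f_0^k\big),\qquad 0\le j\le k. \tag{17}
$$

Consider first a gate $V$ on the usual thermofield qubit. Then $f_0=1$, and $g_0,g_1$ are independent affine functions given by the columns of $V$. Some Kraus operator has $L(1)\ne0$, and Eq. (17) requires $(g_1/g_0)^jL(1)$ to be entire for all $j$. Thus $g_0$ has no zero, and $V$ is diagonal.

Next, suppose that the resource has Schmidt number $d$. Then $\sigma$ is an integral of vectors of Schmidt rank at most $d$ [16]. Almost all of them lie in the support of $\sigma$. Writing them as $L|q_A\rangle\!\rangle$ thus defines operators on polynomials that have rank at most $d$ and obey Eq. (17).

For $k=d$, the $d+1$ functions in Eq. (17) are linearly independent unless $L(f_0^d)=0$. Hence $\Lambda$ annihilates the nonzero vector $f_0^d$, which contradicts trace preservation.

**Result 5.** *Let $T_A>0$. A gate that can be applied exactly to a thermofield qubit through its physical mode must be diagonal, whatever the output temperature. Moreover, no encoding with bounded photon number at the sender permits exact teleportation with a resource of finite Schmidt number.*

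This result explains why the protocol of Ref. [6] needs the tilde sector: its bit-flip correction has no physical implementation.

## 8. Conclusions

We have determined when a thermofield qubit can be teleported with fidelity one using only its physical mode. The receiver must be strictly hotter, and a pure resource must be convertible into the thermofield vacuum with Boltzmann factor $(1+\bar n_A)/(1+\bar n_B)$. The reason is that transferring the qubit forces the transfer of the entanglement between the physical and tilde sectors. The same mechanism gives the optimal error exponent at finite Schmidt rank and the exact cost for sequences of bounded mean excitation.

Some quantities are not determined here. For qubit sequences at finite temperature, the cost is only bracketed by Eq. (16). The polynomial prefactor in Eq. (14) and the smallest error for transfer to a colder receiver also remain open. Dissipative thermalization removes the zeros on which Eq. (7) relies and will need a different argument.
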